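\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{A.\arabic{known}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Law}{\mathcal{L}}

\title{A Short Proof of the Laguerre Approximation\\ for Beta-Jacobi Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang proved that a rescaled $\beta$-Jacobi ensemble approaches a $\beta$-Laguerre ensemble in variation distance when its size and first parameter are small compared with the square root of its second parameter. We give a short proof based on two exact expectations and Jensen's inequality. It uses no asymptotic expansion, matrix model or eigenvalue estimate. The proof gives an explicit bound for every $\beta>0$, which also covers the larger range of parameters found by Ma and Shen. The bulk and edge limit theorems follow.
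\end{abstract}

\section{Introduction}\label{intro}

Fix $\beta>0$ and an integer $n\ge1$, and write
\[
q=\frac{\beta}{2}(n-1),\qquad p=q+1,\qquad u_j=\frac{\beta j}{2}\quad(0\le j\le n-1).
\]
For $a,b>q$, the beta-Jacobi ensemble is the random vector $\lambda\in[0,1]^n$ with density
\begin{equation}\label{J}
f_{a,b}(x)=A\prod_{j=0}^{n-1}\frac{\Gamma(a+b-u_j)}{\Gamma(b-u_j)}\cdot
\prod_{i<k}|x_i-x_k|^\beta\prod_{i=1}^n x_i^{a-p}(1-x_i)^{b-p}.
\end{equation}
The beta-Laguerre ensemble is the random vector $\mu\in[0,\infty)^n$ with density
\begin{equation}\label{L}
g_a(x)=A\,2^{-na}\prod_{i<k}|x_i-x_k|^\beta\prod_{i=1}^n x_i^{a-p}e^{-x_i/2}.
\end{equation}
In both formulas
\[
A=\prod_{j=0}^{n-1}\frac{\Gamma(1+\beta/2)}{\Gamma(1+\beta(j+1)/2)\,\Gamma(a-u_j)},
\]
which does not depend on $b$. These are Selberg's normalizations. For $\beta=1,2,4$ the two ensembles describe the spectra of MANOVA and Wishart matrices, and for general $\beta$ they are log gases; see \cite{Forrester}.

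We write $\Law(Z)$ for the law of $Z$. For laws $P,Q$ with densities $f,g$, the variation distance and the relative entropy are
\[
\|P-Q\|=\int|f-g|,\qquad D(P\,\|\,Q)=\int f\log\frac fg .
\]

Let us recall the earlier work. Jiang \cite{Jiang06,Jiang09} approximates blocks of Haar orthogonal and unitary matrices by Gaussian matrices, which treats the matrix cases $\beta=1,2$. For general $\beta$, he proves in \cite[Theorem 6]{Jiang} that $\|\Law(2b\lambda)-\Law(\mu)\|\to0$ if
\begin{equation}\label{cond}
n,a,b\to\infty,\qquad a=o(\sqrt b),\qquad n=o(\sqrt b),\qquad
\gamma_n:=\frac{n\beta}{2a}\to\gamma\in(0,1].
\end{equation}
(His $a_1,a_2$ are our $a,b$, and we use the numbering of the 2009 arXiv version.) All the limit theorems of \cite{Jiang} are deduced from this result. Jiang and Ma \cite{JM} and Stewart \cite{Stewart} find the sharp block size in the orthogonal case. Ma and Shen \cite{MS} replace the scale $2b$ by $2(a+b)$. They prove convergence when $na=o(b)$, and its failure when $na/b$ has a positive limit. Recently Zhao \cite[Appendix E]{Zhao} has bounded the relative entropy for blocks of Haar unitary matrices by means of moments of the entries.

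The purpose of this paper is a simple proof of the following theorem.

\begin{theorem}\label{main}
Let $\lambda$ and $\mu$ have densities \eqref{J} and \eqref{L}, with $\beta>0$ fixed. Suppose that $b\to\infty$ and $na=o(b)$.
\begin{itemize}
\item[(i)] If also $na^3=o(b^2)$, then $\|\Law(2b\lambda)-\Law(\mu)\|\to0$. In particular, this holds under \eqref{cond}.
\item[(ii)] With no further assumption, $\|\Law(2(a+b)\lambda)-\Law(\mu)\|\to0$.
\end{itemize}
\end{theorem}

Part (i) contains Jiang's theorem, and part (ii) is the convergence theorem of Ma and Shen.

For completeness we also derive the limit theorems of \cite{Jiang}. Let $x^{(1)}\ge\dots\ge x^{(n)}$ denote the ordered coordinates of a vector $x$. The Marchenko--Pastur law $\pi_\gamma$ has density
\[
\frac{1}{2\pi\gamma x}\sqrt{(x-\gamma_-)(\gamma_+-x)}\quad\text{on }[\gamma_-,\gamma_+],
\qquad \gamma_\pm=(1\pm\sqrt\gamma)^2 .
\]
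With $W$ a standard Brownian motion, consider the random operators on the half-line
\[
\mathcal T_{\beta,r}=-e^{(r+1)x+\frac2{\sqrt\beta}W(x)}\frac{d}{dx}\,
e^{-rx-\frac2{\sqrt\beta}W(x)}\frac{d}{dx},
\qquad
\mathcal H_\beta=-\frac{d^2}{dx^2}+x+\frac{2}{\sqrt\beta}W'(x),
\]
with the boundary conditions of \cite{RR} and \cite{RRV}, respectively. Finally, put
\[
\kappa=\frac{2a}{\beta},\qquad m_n=(\sqrt n+\sqrt\kappa)^2,\qquad
\sigma_n=\frac{(n\kappa)^{1/6}}{(\sqrt n+\sqrt\kappa)^{4/3}}.
\]

\begin{theorem}[Jiang]\label{limits}
Assume \eqref{cond}, fix $k\ge1$, and set $\theta=2b\lambda/\beta$ and $y=\gamma\theta/n$.
\begin{itemize}
\item[(i)] The empirical law of $y_1,\dots,y_n$ converges weakly to $\pi_\gamma$ in probability.
\item[(ii)] $y^{(1)}\to\gamma_+$ and $y^{(n)}\to\gamma_-$ in probability.
\item[(iii)] If $n(\gamma_n-\gamma)\to0$, then $\big(\sum_i y_i^l-n\int x^l\,d\pi_\gamma\big)_{1\le l\le k}$ converges weakly to the normal law of Theorem \ref{clt}.
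\item[(iv)] If $\kappa-n=r>0$ is constant, then $n(\theta^{(n)},\dots,\theta^{(n-k+1)})$ converges weakly to the $k$ smallest eigenvalues of $\mathcal T_{\beta,r}$.
\item[(v)] $\big(\sigma_n(\theta^{(l)}-m_n)\big)_{1\le l\le k}$ converges weakly to the $k$ largest eigenvalues of $-\mathcal H_\beta$.
\end{itemize}
\end{theorem}

\begin{remark}
The rate assumed in (iii) is not printed in \cite[Theorem 3]{Jiang}, but it is needed. Since $\sum_i\mu_i$ has the law $\chi^2_{2na}$, Theorem \ref{main} shows that $\sum_i y_i-n-n(\gamma/\gamma_n-1)$ converges weakly to $N(0,2\gamma/\beta)$. This centering issue is also noted in \cite[Remark 1.1]{MS}.
\end{remark}

We now describe the method. The likelihood ratio of the two ensembles contains a power of $\prod_i(1-\lambda_i)$. Both earlier proofs for general $\beta$ expand its logarithm in a Taylor series and treat the normalizing constant by Stirling's formula. Jiang controls the expansion with a central limit theorem and a law of large numbers for the largest Laguerre eigenvalue. Ma and Shen instead estimate $E\sum_i\lambda_i^l$ for $l=1,2,3$ from the bidiagonal Jacobi model.

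We take the likelihood ratio from \cite{Jiang}, and the use of relative entropy and Pinsker's inequality from \cite{JM,MS}. The new step is to leave the logarithm unexpanded. The mean of $\prod_i(1-\lambda_i)$ can be read from \eqref{J}, and Jensen's inequality then gives a bound that cancels the large terms of the normalizing constant, factor by factor. A related use of gamma functions to compute a relative entropy, for Wishart and inverse Wishart matrices, appears in \cite[Section 9.2]{BB}.

Section \ref{aux} contains two elementary lemmas, and Section \ref{approx} proves Theorem \ref{main}. Besides the normalizations \eqref{J} and \eqref{L}, that proof uses only the inequalities of Jensen and Pinsker. Section \ref{proofs} deduces Theorem \ref{limits} from the known results listed in Section \ref{appendix}.

\section{Two Auxiliary Results}\label{aux}

From now on $c=a+b$. Both lemmas are classical; the first consists of special cases of Aomoto's formula \cite{Aomoto}. We include the proofs.

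\begin{lemma}\label{means}
If $\lambda$ has density \eqref{J}, then
\[
E\prod_{i=1}^n(1-\lambda_i)=\prod_{j=0}^{n-1}\frac{b-u_j}{c-u_j}
\qquad\text{and}\qquad
E\sum_{i=1}^n\lambda_i=\frac{na}{c}.
\]
\end{lemma}

\begin{proof}
By \eqref{J} and $\Gamma(z+1)=z\Gamma(z)$,
\[
f_{a,b}(x)\prod_i(1-x_i)=f_{a,b+1}(x)\prod_j\frac{b-u_j}{c-u_j}.
\]
Integration gives the first identity.

For the second, let $t>-1$ and substitute $x_i=(1+t)z_i/(1+tz_i)$ in $\int f_{a,b}=1$. This maps $[0,1]$ onto itself, and
\[
1-x_i=\frac{1-z_i}{1+tz_i},\qquad
x_i-x_k=\frac{(1+t)(z_i-z_k)}{(1+tz_i)(1+tz_k)},\qquad
dx_i=\frac{(1+t)\,dz_i}{(1+tz_i)^2}.
\]
The total power of $1+t$ is $nq+n(a-p)+n=na$. The power of each $(1+tz_i)^{-1}$ is $2q+(a-p)+(b-p)+2=c$. Therefore
\[
E\prod_i(1+t\lambda_i)^{-c}=(1+t)^{-na}.
\]
Differentiate at $t=0$, which is permitted because $\lambda$ is bounded.
\end{proof}

\begin{lemma}\label{gam}
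For $a,v>0$,
\[
\log\frac{\Gamma(v+a)}{\Gamma(v)}\le v\log\frac{v+a}{v}+a\log(v+a)-a .
\]
\end{lemma}

\begin{proof}
Since $\log\Gamma$ is convex, $(\log\Gamma)'(t)\le\log\Gamma(t+1)-\log\Gamma(t)=\log t$. Integrate from $v$ to $v+a$.
\end{proof}

\section{An Explicit Approximation Result}\label{approx}

Both parts of Theorem \ref{main} come from one inequality.

\begin{theorem}\label{bound}
Let $\lambda$ and $\mu$ have densities \eqref{J} and \eqref{L}. If $b\ge p$ and $b\le s\le a+b$, then
\begin{equation}\label{eq:bound}
\frac12\|\Law(2s\lambda)-\Law(\mu)\|^2
\le D\big(\Law(2s\lambda)\,\|\,\Law(\mu)\big)
\le\frac{na}{b-q}\Big(1+\frac{qa}{b}\Big)+\frac{na(a+b-s)^2}{b^2}.
\end{equation}
\end{theorem}

\begin{remark}
If $b\to\infty$, $a=o(\sqrt b)$ and $n=o(\sqrt b)$, then the bound for $s=b$ is $(1+o(1))na/b$, because $q<a$. So the hypothesis $\gamma_n\to\gamma$ can be removed from Jiang's theorem, as asked in \cite[Remark 3.2]{Jiang}, and $\beta$ may even vary with $n$. We do not claim that the rate in \eqref{eq:bound} is optimal. For the sharpness of the range $na=o(b)$, see \cite{MS}.
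\end{remark}

\begin{proof}[Proof of Theorem \ref{bound}]
The first inequality is Pinsker's \cite[Lemma 11.6.1]{CT}. Call the relative entropy $D$. It is unchanged if both vectors are divided by $2s$. By \eqref{L}, the density of $\mu/(2s)$ is
\[
A\,s^{na}\prod_{i<k}|x_i-x_k|^\beta\prod_i x_i^{a-p}e^{-sx_i}.
\]
Divide \eqref{J} by this density, take logarithms, and average over $\lambda$:
\begin{equation}\label{exact}
D=\sum_{j=0}^{n-1}\log\frac{\Gamma(c-u_j)}{\Gamma(b-u_j)}-na\log s
+s\,E\sum_i\lambda_i+(b-p)\,E\log\prod_i(1-\lambda_i).
\end{equation}
By Lemma \ref{means}, the third term is $nas/c$. By Jensen's inequality, Lemma \ref{means} and $b\ge p$, the fourth term is at most
\[
-(b-p)\sum_j\log\frac{c-u_j}{b-u_j}.
\]
Lemma \ref{gam} with $v=b-u_j$ produces the same logarithms, with coefficients $b-u_j$. The two occurrences of $b$ in the coefficients cancel, and we obtain
\[
D\le\sum_{j=0}^{n-1}\left[(p-u_j)\log\frac{c-u_j}{b-u_j}
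+a\log\frac{c-u_j}{s}+a\Big(\frac sc-1\Big)\right].
\]
Now use $\log x\le x-1$ in both logarithms. Since the $u_j$ lie in $[0,q]$ and have average $q/2$,
\begin{align*}
D&\le a\sum_{j=0}^{n-1}\left[\frac{p-u_j}{b-q}+\frac{c-u_j}{s}+\frac sc-2\right]\\
&=na\left[\frac{1+q/2}{b-q}-\frac{q}{2s}+\frac{(c-s)^2}{cs}\right]\\
&=\frac{na}{b-q}\Big(1+\frac{q(s-b+q)}{2s}\Big)+\frac{na(c-s)^2}{cs}.
\end{align*}
As $s-b+q\le2a$ and $c\ge s\ge b$, this proves \eqref{eq:bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $q<a\le na=o(b)$ and $qa\le\beta na/2=o(b)$. Hence $b\ge p$ eventually, and the first term on the right of \eqref{eq:bound} tends to zero. The second term is $na^3/b^2$ for $s=b$, and it vanishes for $s=a+b$. Finally, \eqref{cond} gives $na=o(b)$ and $na^3=na\cdot a^2=o(b^2)$.
\end{proof}

\section{The Proofs of the Limit Theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{limits}]
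Applying a measurable map cannot increase the variation distance. So, as in \cite{Jiang}, Theorem \ref{main}(i) allows us to replace $\theta$ by $\mu/\beta$ in every statement. Parts (iv) and (v) are then Theorem \ref{edges}.

For (i) and (ii) we compare with a real Wishart matrix, using bidiagonal matrices in the spirit of \cite{Silverstein}. First note that
\begin{equation}\label{chi}
E(\chi_t-\sqrt t)^4\le36\qquad\text{for all }t>0.
\end{equation}
Indeed, for $t\ge2$ the left side is at most $E(\chi_t^2-t)^4/t^2=12+48/t$, and for $t<2$ it is at most $E\chi_t^4+t^2\le12$.

Let $m=\lceil\kappa\rceil\ge n$, and take the matrices $B_{\beta,\kappa}$ and $B_{1,m}$ of Theorem \ref{model} on one probability space. Their squared singular values may be identified with $\mu$ and with the eigenvalues $w$ of a real Wishart matrix. By \eqref{chi} and $|\sqrt{m-j}-\sqrt{\kappa-j}|\le1$, the entries of
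\[
M=\beta^{-1/2}B_{\beta,\kappa}-B_{1,m}
\]
have fourth moments bounded by a constant depending only on $\beta$. The operator norm of a bidiagonal matrix is at most twice the largest absolute value of an entry, so $E\|M\|_{\rm op}^4=O(n)$. By Weyl's inequality for singular values,
\[
\max_i\left|\sqrt{\frac{\gamma\mu^{(i)}}{\beta n}}-\sqrt{\frac{\gamma w^{(i)}}{n}}\right|
\le\sqrt{\frac\gamma n}\,\|M\|_{\rm op}\to0
\]
in probability. Since $\gamma m/n\to1$, parts (i) and (ii) follow from Theorem \ref{wishart}.

Part (iii) is Theorem \ref{clt} when $\kappa=n/\gamma$. In general, its hypothesis gives $\delta:=\beta|\kappa-n/\gamma|\to0$. Couple $B_{\beta,\kappa}$ and $B_{\beta,n/\gamma}$ by adding an independent $\chi^2_\delta$ variable to each squared diagonal entry of the matrix with the smaller parameter. For either matrix $B$, the trace of $(BB^T)^l$ is a sum of $O(n)$ monomials of degree $l$ in the squared entries. Each monomial increases under the coupling, and its mean is a polynomial of degree $l$ in degrees of freedom that are $O(n)$. It therefore changes by $O(\delta n^{l-1})$ in $L^1$. Thus $\sum_i y_i^l$ changes by $O(\delta)$ in $L^1$, and (iii) follows.
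\end{proof}

\section{Appendix}\label{appendix}

These published results are used only in Section \ref{proofs}. Here $\mu$ has density \eqref{L}, $\kappa=2a/\beta$, and $\beta$ and $k$ are fixed.

\begin{known}[\cite{DE02}]\label{model}
For $\kappa>n-1$, let $B_{\beta,\kappa}$ be the $n\times n$ lower bidiagonal matrix with independent entries, with diagonal $\chi_{\beta(\kappa-j)}$, $0\le j\le n-1$, and subdiagonal $\chi_{\beta(n-j)}$, $1\le j\le n-1$. Its squared singular values, in random order, have density \eqref{L}. For $\beta=1$ and an integer $\kappa=m$, this is the law of the eigenvalues of $XX^T$, where $X$ is an $n\times m$ matrix of independent standard normal variables.
\end{known}

\begin{known}[\cite{MP,Geman,Silverstein}]\label{wishart}
Let $X$ be as above, with $m\ge n\to\infty$ and $n/m\to\gamma\in(0,1]$. In probability, the empirical eigenvalue law of $XX^T/m$ converges weakly to $\pi_\gamma$, and the largest and smallest eigenvalues converge to $\gamma_+$ and $\gamma_-$. (For $\gamma=1$, the assertion on the smallest eigenvalue follows from the one on the empirical law.)
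\end{known}

\begin{known}[{\cite[Theorem 1.5]{DE06}}]\label{clt}
Let $\kappa=n/\gamma$ with $\gamma\in(0,1]$ fixed. As $n\to\infty$, the vector
\[
\Big(\sum_{i=1}^n\Big(\frac{\gamma\mu_i}{\beta n}\Big)^l-n\int x^l\,d\pi_\gamma\Big)_{1\le l\le k}
\]
converges weakly to a normal law whose mean and covariance depend only on $\beta$, $\gamma$ and $k$.
\end{known}

\begin{known}[{\cite[Theorem 1]{RR}, \cite[Theorem 1.4]{RRV}}]\label{edges}
Let $n\to\infty$. If $\kappa-n=r>-1$ is constant, then $(n/\beta)(\mu^{(n)},\dots,\mu^{(n-k+1)})$ converges weakly to the $k$ smallest eigenvalues of $\mathcal T_{\beta,r}$. If $n/\kappa\to\gamma\in(0,1]$, then $\big(\sigma_n(\mu^{(l)}/\beta-m_n)\big)_{1\le l\le k}$ converges weakly to the $k$ largest eigenvalues of $-\mathcal H_\beta$.
\end{known}

\end{document}
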